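\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mN}{\mathbb{N}}

\begin{document}

\title[$L^p$-spectrum in negative curvature]
{$L^p$-spectrum of the Dirac operator on manifolds of variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 53C27, 37D35}
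\keywords{Dirac operator, $L^p$-spectrum, Green function, negative curvature, topological pressure}

\begin{abstract}
We determine the high energy part of the $L^p$-spectrum of the Dirac operator, and of all operators of Laplace type, on simply connected manifolds of pinched negative curvature and bounded geometry. For $p\neq 2$ the Dirac spectrum is asymptotically a full strip. On the universal covering of a closed manifold the width of this strip is given by a topological pressure of the geodesic flow, and in general not by the volume growth. As a consequence, the $L^p$-spectra determine the topological entropy and the Liouville entropy.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic operator on a complete manifold has an $L^p$-spectrum for each $p\in[1,\infty]$, and the basic problem is to understand how this set varies with $p$. The general answers known so far are phrased in terms of volume growth. Let the geometry be bounded. If the volume grows uniformly subexponentially, then the spectrum of the Laplacian is the same for all $p$, by results of Kordyukov \cite{Kor} and Sturm \cite{Stu}. If balls of radius $t$ have volume at most $Ce^{ht}$, then a theorem of Taylor \cite{Tay} confines the $L^p$-spectrum to the parabolic region
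\[
\Big\{b+\mu^2\ \Big|\ |\Im\mu|\le h\Big|\frac1p-\frac12\Big|\Big\},
\]
where $b$ is the bottom of the $L^2$-spectrum. On symmetric spaces of noncompact type the spectrum fills this region. Further results concern locally symmetric spaces \cite{DST,JW}, conformally compact manifolds \cite{CR} and differential forms on hyperbolic space \cite{CL}.

For the Dirac operator, Ammann and Gro\ss e \cite{AG} computed the $L^p$-spectrum on products of a hyperbolic space with a closed manifold. On the $n$-dimensional hyperbolic space itself it is the strip $|\Im\mu|\le (n-1)|\frac1p-\frac12|$. Conditions for $p$-independence were given by Charalambous and Gro\ss e \cite{CG}.

The manifolds in these computations are modelled at infinity on symmetric spaces, and the widths that occur are growth rates multiplied by $|\frac1p-\frac12|$. In this paper we treat variable negative curvature without any symmetry, and we find a different law. The setting is as follows.

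Let $X$ be a complete, simply connected Riemannian manifold of dimension $n\ge2$ with sectional curvature at most $-c^2<0$. We assume that the curvature tensor and all its derivatives are bounded. Let $D$ be the Dirac operator on the spinor bundle of $X$. By an \emph{operator of Laplace type} we mean an operator $L=\nabla^*\nabla+V$ on a hermitian vector bundle $S$ with metric connection, where $V$ is hermitian and where $V$ and the curvature of $S$ are bounded with all derivatives. Examples are $D^2$ and the Laplacians on functions and on forms.

Let $\Theta(x,y)$ be the density of the volume in polar coordinates around $y$. Thus the volume element at $x=\exp_y(tv)$ is $\Theta(x,y)\dd t\dd v$, where $v$ runs through the unit sphere of $T_yX$. For $p\in[1,2]$ we set
\begin{equation}\label{def.w}
w_p:=\limsup_{t\to\infty}\frac1{pt}\log\ \sup_{y\in X}\int_{|v|=1}\Theta(\exp_y(tv),y)^{1-\frac p2}\dd v .
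\end{equation}
For $p>2$ we set $w_p:=w_{p'}$, where $\frac1p+\frac1{p'}=1$.

\begin{thm}\label{main}
Let $X$ be as above, and let $p\in[1,\infty]$, $p\ne2$. There are constants $C,\Lambda>0$ such that for all complex $\mu$ with $|\Re\mu|\ge\Lambda$
\begin{align*}
|\Im\mu|\le w_p-\frac C{|\mu|}\quad&\Longrightarrow\quad \mu\in\Spec_{L^p}(D),\\
|\Im\mu|\ge w_p+\frac C{|\mu|}\quad&\Longrightarrow\quad \mu\notin\Spec_{L^p}(D).
\end{align*}
For every operator $L$ of Laplace type the same holds with the conclusions $\mu^2\in\Spec_{L^p}(L)$ and $\mu^2\notin\Spec_{L^p}(L)$, respectively.
\end{thm}

The numbers $w_p$ are positive for $p<2$, and $pw_p$ is non-increasing on $[1,2]$. So on every such manifold the $L^p$-spectra for $p\in[1,2]$ are pairwise different. The theorem makes no statement for $|\Re\mu|<\Lambda$, where the spectrum depends on the operator.

The main examples are the universal coverings of closed negatively curved manifolds $M$. There $w_p$ has a dynamical meaning. For a unit tangent vector $v$ let $J(v)>0$ be the unnormalized mean curvature of the horosphere with outer normal $v$. We write $\Pr$ for the topological pressure with respect to the geodesic flow of $M$, $h$ for the topological entropy, and $h_{\rm L}$ for the entropy of the Liouville measure. Recall that $h$ is the exponential growth rate of the volume of $X$ \cite{Man}.

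\begin{thm}\label{pressure}
Let $X$ be the universal covering of a closed manifold $M$ of negative sectional curvature. Then
\[
w_p=\frac1p\Pr\Big(-\frac p2J\Big)\qquad\text{for all }p\in[1,2].
\]
\end{thm}

\begin{cor}\label{rigid}
In the situation of Theorem~\ref{pressure} the following holds.
\begin{itemize}
\item[(i)] The sets $\Spec_{L^p}(D)$, for $p$ in an arbitrary open subinterval of $(1,2)$, determine the function $q\mapsto\Pr(-qJ)$ on $\mR$. In particular they determine $h$ and $h_{\rm L}$.
\item[(ii)] Let $p\ne2$. Then $h_{\rm L}|\frac1p-\frac12|\le w_p\le h|\frac1p-\frac12|$. If $h_{\rm L}<h$, then both inequalities are strict, and the whole spectrum satisfies
\[
\sup\big\{|\Im\mu|\ \big|\ \mu\in\Spec_{L^p}(D)\big\}<h\Big|\frac1p-\frac12\Big|.
\]
For $n=2$ the last inequality holds if and only if the curvature is not constant.
\item[(iii)] Assume that the Laplacian on functions has the same $L^p$-spectrum on $X$ as on some negatively curved symmetric space, for $p=2$ and for two exponents in $[1,2)$. Then $M$ is locally symmetric.
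\end{itemize}
\end{cor}

The difficult half of Theorem~\ref{main} is the first implication. For $p\ne2$ there is no spectral theorem, and an approximate eigenspinor with a small but fixed error does not produce spectrum. One has to control the Green function at a fixed energy and at arbitrarily large distances, whereas its high energy expansion breaks down at distances of order $|\mu|$. Our main analytic result is the following two-sided estimate.

\begin{thm}\label{green}
Let $L$ be of Laplace type on $X$, let $G_\mu$ be the integral kernel of $(L-\mu^2)^{-1}\colon L^2\to L^2$, and let $0<\eta_0<\eta_1$. There are $C_0,\Lambda>0$ with the following property. If $|\Re\mu|\ge\Lambda$ and $\eta_0\le\Im\mu\le\eta_1$, then for all $x,y\in X$ with $d:=d(x,y)\ge 1/c$ and all unit vectors $\psi\in S_y$
\[
e^{-C_0d/|\mu|}\ \le\ 2(2\pi)^{\frac{n-1}2}\,|\mu|^{\frac{3-n}2}\,e^{d\Im\mu}\,\Theta(x,y)^{\frac12}\,|G_\mu(x,y)\psi|\ \le\ e^{C_0d/|\mu|}.
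\]
\end{thm}

Several ingredients come from earlier work. For scalar operators and real energies up to the bottom of the spectrum, Green functions are controlled at all distances by the inequalities of Ancona \cite{Anc} and Ledrappier--Lim \cite{LL}. These rest on positivity, which is not available here. Hadamard's parametrix was used on universal coverings by B\'erard \cite{Ber}. The pressure $\Pr(-J/2)$ is known from the resonance gaps of Ikawa \cite{Ika} and Nonnenmacher--Zworski \cite{NZ}. From these papers and from Anantharaman \cite{Ana} we take the idea that hyperbolicity keeps the amplitudes of outgoing waves smooth for long times. Proposition~\ref{Lp.bound} is a variant of Haagerup's inequality \cite{Haa,Jol,dlH}. In a related direction, Moy \cite{Moy} studies spherical means on $L^2$ of a universal covering by means of the topological pressure.

Section~\ref{sec.prelim} contains notation and geometric estimates, and Section~\ref{sec.closed} the proofs of Theorem~\ref{pressure} and Corollary~\ref{rigid}. General facts on $L^p$-spectra are recalled in Appendix~\ref{app}.

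\medskip
\noindent{\it Structure of the proof of Theorem~\ref{main}}

Section~\ref{sec.kernel}: We study the positive kernel $e^{-\alpha d}\Theta^{-1/2}$ and show that it is bounded on $L^p$ for $\alpha>w_p$.

Sections~\ref{sec.green} and~\ref{sec.decay}: A global parametrix gives a rough upper bound for the Green function. We improve it to Theorem~\ref{green} by comparing the amplitude of the Green function with its smallest slowly varying majorant.

Section~\ref{sec.out}: The upper bound in Theorem~\ref{green} gives the second implication.

Section~\ref{sec.in}: The lower bound gives the first implication away from the real axis. Near the real axis we show that $D-\mu$ is bounded from below on $L^p$ for $p<2$, and we conclude by connectedness.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notations and conventions}
After rescaling we assume $c=1$. The geodesic segment from $x$ to $y$ is $[x,y]$, and $B_t(x)$ is the ball of radius $t$. Parallel transport along $[y,x]$ is denoted by $\Pi(x,y)\colon S_y\to S_x$. We use the same letter for an integral kernel and its operator. For the spectral parameter $\mu$ we always write
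\[
\lambda:=|\mu|,\qquad \eta:=\Im\mu .
\]
Constants $C$ may change from line to line. They never depend on points of $X$, and they depend on $\mu$ only if we write $C(\mu)$. The symbol $\asymp$ denotes equality up to such a constant factor.

As the geometry is bounded, interior elliptic estimates hold uniformly on balls of a fixed radius. So does the interpolation inequality on unit balls $B$,
\begin{equation}\label{interpol}
\|s\|_{C^i(B)}\le C\,\|s\|_{C^0(B)}^{1-i/j}\,\|s\|_{C^j(B)}^{i/j},\qquad 0\le i\le j.
\end{equation}

\subsection{Polar coordinates}
Fix $y\in X$. Let $r:=d(\cdot,y)$, let $\pa_r$ be its gradient, and set $\nabla_r:=\nabla_{\pa_r}$ and $U:=\nabla\pa_r$. Then
\begin{equation}\label{riccati}
\nabla_rU+U^2+\mathrm{Rm}(\cdot,\pa_r)\pa_r=0,\qquad \pa_r\log\Theta(\cdot,y)=\tr U .
\end{equation}
We have $U\pa_r=0$. By Hessian comparison $U\ge1$ on $\pa_r^\perp$, and $|U|$ is bounded on $\{r\ge r_0\}$ for each $r_0>0$. Moreover $\Theta\ge\sinh^{n-1}r$ and $\Theta(x,y)=\Theta(y,x)$. We set $\hat U:=U+\mathrm dr\otimes\pa_r\ge1$.

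Let $s$ be a section of a tensor bundle, possibly twisted by $S$, and let $\Omega$ be the curvature of that bundle. The tangential derivative $\nabla^\perp s:=\nabla s-\mathrm dr\otimes\nabla_rs$ satisfies
\begin{equation}\label{commute}
\nabla_r\nabla^\perp s+\hat U\,\nabla^\perp s=\nabla^\perp\nabla_rs+\Omega(\pa_r,\cdot)s ,
\end{equation}
where $\hat U$ acts on the covector index of $\nabla^\perp s$.

Fix $r_0\in(0,1]$. A positive function $\omega$ on $\{r\ge r_0\}$ is called a \emph{weight} if $\omega(z)\le e^{d(x,z)/2}\omega(x)$ whenever $z\in[y,x]$. We write $s=O_j(\omega)$ if $|\nabla^is|\le C\omega$ for all $i\le j$.

\begin{lemma}\label{transport}
For every $j\in\mN_0$ the following holds on $\{r\ge r_0\}$.
\begin{itemize}
\item[(i)] The sections $U$, $\nabla\log\Theta(\cdot,y)$ and $\Pi(\cdot,y)$ are $O_j(1)$.
\item[(ii)] Let $\omega$ be a weight, and let $\nabla_rs+Bs=f$. Assume that $B=O_j(1)$ is a hermitian endomorphism with $B\ge1$, that $f=O_j(\omega)$, and that $s=O_j(\omega)$ at the points with $r=r_0$. Then $s=O_j(\omega)$.
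\item[(iii)] The conclusion of {\rm(ii)} also holds for $B=0$, provided that $|s|\le C\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove (ii) and (iii) by induction on $j$ under the assumption $U=O_j(1)$. For $j=0$ there is nothing to show in (iii). In (ii) we have $\pa_r|s|\le-|s|+|f|$, and integration along $[y,x]$ gives the claim. Now let $j\ge1$. By induction $s=O_{j-1}(\omega)$. By \eqref{commute} the section $s':=\nabla^\perp s$ solves
\[
\nabla_rs'+(\hat U\otimes1+1\otimes B)s'=\nabla^\perp f-(\nabla^\perp B)s+\Omega(\pa_r,\cdot)s=O_{j-1}(\omega).
\]
In both cases $\hat U\otimes1+1\otimes B\ge1$. So (ii) for $j-1$ gives $s'=O_{j-1}(\omega)$. As $\nabla s=s'+\mathrm dr\otimes(f-Bs)$, we obtain $s=O_j(\omega)$.

Next we show $U=O_j(1)$ by induction. The bounds at $r=r_0$ needed from now on follow from bounded geometry. Assume $U=O_j(1)$. By \eqref{riccati} and \eqref{commute} the tensor $s:=\nabla^\perp U$ satisfies
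\[
\nabla_rs+\hat Us+U\circ s+s\circ U=O_j(1).
\]
Since $U\ge0$, part (ii) applies and gives $s=O_j(1)$. Together with \eqref{riccati} this means $U=O_{j+1}(1)$.

Finally, we apply (ii) to $\nabla^\perp\log\Theta$, using \eqref{riccati} and \eqref{commute}, and (iii) to $\Pi$, using $\nabla_r\Pi=0$.
\end{proof}

\subsection{Geodesic triangles}
We need two consequences of the comparison with the hyperbolic plane, see \cite{BH}. First, there is $\delta>0$ such that on each side of a geodesic triangle there is a point within distance $\delta$ of both other sides. We call such a point a \emph{centre}. Second, let $(y|z)_x:=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$. Then the angle at $x$ satisfies
\begin{equation}\label{angle}
\sin\big(\tfrac12\angle_x(y,z)\big)\le e^{-(y|z)_x}.
\end{equation}
In the hyperbolic plane this follows from the half angle formula, and angles in $X$ are not larger than their comparison angles.

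\section{The model kernel}\label{sec.kernel}

For $\alpha\in\mR$ we define
\[
k(x,y):=(1+\Theta(x,y))^{-1/2},\qquad k_\alpha(x,y):=e^{-\alpha d(x,y)}k(x,y).
\]
These kernels are symmetric. By Lemma~\ref{transport}(i) the function $\log k$ is uniformly Lipschitz in each variable. For $q\in[1,\infty]$ and $t\ge0$ let
\[
Z_q(t):=\sup_{y\in X}\|k(\cdot,y)\|_{L^q(B_{t+1}(y)\setminus B_t(y))}.
\]
Polar coordinates show $Z_2(t)\le C$ and $Z_\infty(t)\le Ce^{-(n-1)t/2}$. Let $p\in[1,2]$ and set
\[
\kappa_p:=(n-1)\Big(\frac1p-\frac12\Big).
\]
From \eqref{def.w}, the bounds on $\Theta$ and $\pa_r\log\Theta$, and H\"older's inequality we obtain
\begin{equation}\label{Z}
w_p=\limsup_{t\to\infty}\frac1t\log Z_p(t),\qquad \kappa_p\le w_p<\infty,\qquad Z_{p'}(t)\le Ce^{-\kappa_pt}.
\end{equation}

\begin{lemma}\label{mult}
If $m$ has distance at most $\delta+1$ from $[x,y]$, then $k_\alpha(x,y)\asymp k_\alpha(x,m)\,k_\alpha(m,y)$, uniformly for bounded $\alpha$.
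\end{lemma}

\begin{proof}
By the Lipschitz property we may assume $m\in[x,y]$, $\alpha=0$, and $d(x,m),d(m,y)\ge1$. Let $x_1\in[m,x]$ have distance $1$ from $m$. Let $U_y$ and $U_m$ be the tensors $U$ for the base points $y$ and $m$. Along $[x_1,x]$ their difference $W$ solves $\nabla_rW+U_yW+WU_m=0$, so it decays exponentially. Integrating $\tr W$ gives
\[
\frac{\Theta(x,y)}{\Theta(x,m)}\asymp\frac{\Theta(x_1,y)}{\Theta(x_1,m)}\asymp\Theta(m,y).\qedhere
\]
\end{proof}

\begin{lemma}\label{conv}
Let $\alpha>\beta>0$. Then $\int_Xk_\alpha(x,z)k_\beta(z,y)\dd z\le Ck_\beta(x,y)$. The constant is locally uniform in $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
For integers $0\le i\le d(x,y)$ let $m_i\in[x,y]$ have distance $i$ from $x$. For each $z$ some $m_i$ is within distance $1$ of a centre of the triangle $x,y,z$. For this $i$, Lemma~\ref{mult} gives
\[
k_\alpha(x,z)k_\beta(z,y)\le Ce^{-(\alpha-\beta)i}\,k_\beta(x,y)\,e^{-(\alpha+\beta)d(m_i,z)}k(m_i,z)^2 .
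\]
We integrate in $z$, using $Z_2\le C$, and sum over $i$.
\end{proof}

\begin{prop}\label{Lp.bound}
Let $p\in[1,2]$.
\begin{itemize}
\item[(i)] If $\alpha>w_p$, then $k_\alpha$ defines a bounded operator on $L^p(X)$.
\item[(ii)] Let $\beta<\kappa_p$ and $o\in X$. Set $k^o(x,z):=k_{-\beta}(x,z)$ if $(o|z)_x\le4$, and $k^o(x,z):=0$ otherwise. Then $k^o$ defines a bounded operator on $L^p(X)$, with a bound independent of $o$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $o\in X$ and a maximal $1$-separated set $\mathcal N\subset X$. For $m\in\mathcal N$ and $s\in\mN_0$ let
\[
Y_s(m):=\{x\in X\mid d(m,[o,x])\le\delta+1,\ s\le d(m,x)<s+1\}.
\]
If $x\in Y_s(m)$, then $m$ lies within bounded distance of a point of $[o,x]$ that depends only on $x$ and $s$. So for fixed $s$ the sets $Y_s(m)$ have uniformly bounded overlap. Define
\[
T_{s,t}f(x):=\sum_{m\in\mathcal N}\mathbf 1_{Y_s(m)}(x)\,k(x,m)\int_{Y_t(m)}k(m,z)f(z)\dd z .
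\]
H\"older's inequality and the bounded overlap give
\[
\|T_{s,t}f\|_p^p\le C\sum_{m}Z_p(s)^pZ_{p'}(t)^p\|f\|_{L^p(Y_t(m))}^p\le CZ_p(s)^pZ_{p'}(t)^p\|f\|_p^p .
\]

Given $x$ and $z$, choose $m\in\mathcal N$ within distance $1$ of a centre of the triangle $o,x,z$. Then $x\in Y_s(m)$ and $z\in Y_t(m)$ for some $s,t$, and $|s-(o|z)_x|\le C$. By Lemma~\ref{mult} the kernel $k_\alpha$ is therefore dominated by the kernel of $C\sum_{s,t}e^{-\alpha(s+t)}T_{s,t}$. Similarly $k^o$ is dominated by the kernel of $C\sum_{s\le C}\sum_te^{\beta t}T_{s,t}$. By \eqref{Z} both series converge in operator norm.
\end{proof}

\section{The Green function}\label{sec.green}

Let $L$ be an operator of Laplace type.

\subsection{The parametrix}
We follow Hadamard's construction as in \cite[Section~17.4]{Hor}, and we keep track of the behaviour at large distances. Let $\vartheta:=\Theta/r^{n-1}$. The Hadamard coefficients are the unique smooth kernels $u_l(x,y)$ on $X\times X$ with
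\begin{equation}\label{had}
u_0=\vartheta^{-1/2}\Pi,\qquad
\Big(r\nabla_r+l+\frac r2\pa_r\log\vartheta\Big)u_l=-Lu_{l-1}\quad(l\ge1).
\end{equation}
Here and below derivatives act on $x$ unless indicated otherwise.

\begin{lemma}\label{coeff}
For all $j,l$ we have $|\nabla^ju_l|\le C\vartheta^{-1/2}$ and $u_l(x,y)^*=u_l(y,x)$.
\end{lemma}

\begin{proof}
For $r\le1$ the estimate follows from bounded geometry. On $\{r\ge1\}$ set $b_l:=r^l\vartheta^{1/2}u_l$. Then $b_0=\Pi$, and \eqref{had} reads
\[
\nabla_rb_l=-r^{l-1}\vartheta^{1/2}L\big(r^{1-l}\vartheta^{-1/2}b_{l-1}\big).
\]
By Lemma~\ref{transport}(i) the coefficients of the operator on the right are bounded with all derivatives. Assume $b_{l-1}=O_j(r^{l-1})$ for all $j$. Then integration gives $|b_l|\le Cr^l$, and Lemma~\ref{transport}(iii) gives $b_l=O_j(r^l)$ for all $j$. This proves the estimate.

The symmetry is well known, and we recall the argument. Let $e_t:=(4\pi t)^{-n/2}e^{-d^2/4t}$. The equations \eqref{had} say that the formal series $H=e_t\sum_{l\ge0}t^lu_l$ solves $(\pa_t+L_x)H=0$. Let $L_y$ denote the transposed action of $L$ in the second variable. Then $H':=(\pa_t+L_y)H=e_t\sum_{l\ge-1}t^lv_l$ has smooth coefficients and also solves $(\pa_t+L_x)H'=0$. Since $u_0$ is symmetric, $v_{-1}=0$. On the diagonal $v_0=L_yu_0-L_xu_0=0$, because there $L_xu_0=V-\frac16\mathrm{scal}$ is hermitian. Uniqueness for the transport equations gives $H'=0$. Hence the kernels $u_l(y,x)^*$ also solve \eqref{had}.
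\end{proof}

Let $\mu$ satisfy
\begin{equation}\label{region}
|\Re\mu|\ge n,\qquad\Im\mu\ge-n,
\end{equation}
and take $\arg\mu\in[-\frac\pi4,\frac{5\pi}4]$. With the Hankel function $H^{(1)}_\nu$ we set
\[
F_l(r):=\frac{\ii\pi}{(4\pi)^{n/2}}\Big(\frac{2\mu}r\Big)^{\nu}H^{(1)}_\nu(\mu r),\qquad\nu=\frac n2-1-l .
\]
On $\mR^n$, with the nonnegative Laplacian $\Delta$, these radial functions satisfy $(\Delta-\mu^2)F_0=\delta_0$, and for $l\ge1$ they satisfy $(\Delta-\mu^2)F_l=lF_{l-1}$ and $F_l'=-\frac r2F_{l-1}$. Replacing $\mu$ by $-\bar\mu$ turns $F_l$ into $\bar F_l$. For $\lambda r\ge\frac12$ the asymptotic expansion of the Hankel functions gives
\begin{equation}\label{hankel}
F_l(r)=c_\mu\,\mu^{-l}\,r^{l-\frac{n-1}2}e^{\ii\mu r}h_l(\mu r),\qquad |c_\mu|=\tfrac12(2\pi)^{-\frac{n-1}2}\lambda^{\frac{n-3}2}.
\end{equation}
Here $h_l(\zeta)=h_l(\infty)+O(|\zeta|^{-1})$ with $h_0(\infty)=1$, and $h_l^{(j)}(\zeta)=O(|\zeta|^{-1-j})$ for $j\ge1$. For $\lambda r\le1$ we have $|F_l|+|F_l'|\le Cr^{1-n}$, and also $|F_l|\le C\lambda^{n-2-2l}$ if $l\ge n$.

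For an integer $N\ge n$ we define
\[
E_\mu:=\sum_{l=0}^NF_l(d)\,u_l,\qquad R_\mu:=F_N(d)\,Lu_N .
\]

\begin{lemma}\label{param}
Let $\mu$ satisfy \eqref{region}. On $C_c^\infty(X,S)$ we have
\[
(L-\mu^2)E_\mu=1+R_\mu,\qquad E_\mu(L-\mu^2)=1+R_{-\bar\mu}^{\,*}.
\]
For $d\le1$ we have $|E_\mu|+|\nabla E_\mu|\le C\lambda^nd^{1-n}$ and $|R_\mu|\le C\lambda^{n-N}$. For $d\ge\frac14$ and all $j$ we have
\begin{gather*}
E_\mu=c_\mu e^{\ii\mu d}\,\Theta^{-1/2}(\Pi+B_\mu)\quad\text{with}\quad|\nabla^jB_\mu|\le C\lambda^{-1}(1+d)^N,\\
|\nabla^jR_\mu|\le C\lambda^{n-N+j}(1+d)^Nk_\eta .
\end{gather*}
\end{lemma}

\begin{proof}
We have $(L-\mu^2)(F_0u_0)=\delta_y\,\mathrm{Id}+F_0Lu_0$. For $l\ge1$
\[
(L-\mu^2)(F_lu_l)=F_{l-1}\Big(r\nabla_r+l+\frac r2\pa_r\log\vartheta\Big)u_l+F_lLu_l .
\]
By \eqref{had} the sum telescopes, which gives the first identity. By Lemma~\ref{coeff} we have $E_\mu(x,y)^*=E_{-\bar\mu}(y,x)$. So the second identity is the adjoint of the first one for $-\bar\mu$. The estimates follow from the bounds for $F_l$ and from Lemmas~\ref{transport}(i) and~\ref{coeff}.
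\end{proof}

\subsection{A first estimate}
Until the end of Section~\ref{sec.decay} we fix $0<\eta_0<\eta_1$, we assume $\eta\in[\eta_0,\eta_1]$, and we set
\[
\ep:=\tfrac18\min\{\eta_0,1\}.
\]
Off the diagonal we define the \emph{amplitude} $A_\mu$ of the Green function by
\[
G_\mu=c_\mu\,e^{\ii\mu d}\,\Theta^{-1/2}A_\mu .
\]

\begin{prop}\label{rough}
For each $j$ there is a constant $C$ such that for all sufficiently large $\lambda$
\begin{align*}
|\nabla^i(A_\mu-\Pi)|&\le C\lambda^{-1}e^{\ep d}&&\text{for }d\ge\tfrac12,\ i\le j,\\
|G_\mu|+|\nabla G_\mu|&\le C\lambda^nd^{1-n}&&\text{for }d\le1 .
\end{align*}
\end{prop}

\begin{proof}
Let $N>2n$. By Lemma~\ref{param} we have $|R_\mu|\le C\lambda^{n-N}k_{\eta-\ep/2}$. Lemma~\ref{conv} and induction show that the kernel of the $l$-th power satisfies $|R_\mu^l|\le(C\lambda^{n-N})^lk_{\eta-\ep}$. So for large $\lambda$ the series $Q:=\sum_{l\ge1}(-R_\mu)^l$ converges, and $|Q|\le C\lambda^{n-N}k_{\eta-\ep}$.

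Since $w_2=0$, Proposition~\ref{Lp.bound}(i) shows that $E_\mu$, $R_\mu$ and $Q$ are bounded on $L^2$. We have $(1+R_\mu)(1+Q)=1$, and thus $G_\mu=E_\mu+E_\mu Q$. The singularities of $E_\mu$ and $\nabla E_\mu$ are integrable. Using Lemma~\ref{conv} once more we get
\[
|E_\mu Q|+|\nabla(E_\mu Q)|\le C\lambda^{2n-N}k_{\eta-\ep}.
\]
This proves the claim for $d\le1$.

The kernel $E_\mu Q$ solves $(L-\mu^2)E_\mu Q=-R_\mu$. Hence interior elliptic estimates give
\[
\big|\nabla^i\big(c_\mu^{-1}e^{-\ii\mu d}\Theta^{1/2}E_\mu Q\big)\big|\le C\lambda^{N_0-N}e^{\ep d}\qquad\text{for }d\ge\tfrac12,\ i\le j,
\]
where $N_0$ depends only on $n$ and $j$. We choose $N>N_0$ and add the estimate for $B_\mu$.
\end{proof}

\section{Decay estimates at all distances}\label{sec.decay}

\begin{proof}[Proof of Theorem~\ref{green}]
Fix $y\in X$ and a unit vector $\psi\in S_y$. Set $u:=G_\mu(\cdot,y)\psi$ and $a:=A_\mu(\cdot,y)\psi$. We will show that for large $\lambda$
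\begin{equation}\label{goal}
e^{-C_0r/\lambda}\le|a|\le e^{C_0r/\lambda},\qquad|\nabla a|\le C|a|\qquad\text{on }\{r\ge1\}.
\end{equation}
The first statement is the theorem. We use Proposition~\ref{rough} with $j:=5(n+3)$.

By \eqref{riccati}, the equation $(L-\mu^2)u=0$ is equivalent to
\begin{equation}\label{amp}
\nabla_ra=f,\qquad f:=\frac1{2\ii\mu}\,\Theta^{1/2}L\big(\Theta^{-1/2}a\big).
\end{equation}
On $\{r\ge1\}$ the coefficients of $\Theta^{1/2}L\Theta^{-1/2}$ are bounded with all derivatives.

Fix a smooth function $\chi_0\colon\mR\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Set
\[
q:=1+\chi_0(2r-1)\,(|a|^2-1).
\]
This is a smooth nonnegative function on $X$, and $q=|a|^2$ on $\{r\ge1\}$. By Proposition~\ref{rough} we have $q\le Ce^{2\ep r}$ on $X$, and
\begin{equation}\label{start}
|q-1|+|\nabla q|\le C/\lambda\qquad\text{on }\{r\le1\}.
\end{equation}
Hence the maximum in
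\[
\omega(x):=\max_{z\in X}\,q(z)^{1/2}e^{-2\ep d(x,z)}
\]
is attained and positive. We have $q\le\omega^2$ and $\omega(z)\le e^{2\ep d(x,z)}\omega(x)$ for all $x,z$. In particular $\omega$ and $\omega^2$ are weights.

\medskip\noindent
\emph{Step 1: $a=O_j(\lambda^{n+3}\omega)$ on $\{r\ge1\}$.}
What matters is that the power of $\lambda$ does not grow with the number of derivatives. Let $T:=2\log\lambda+3$ and $r(x_0)\ge1$. If $r(x_0)\le T+2$, then $e^{\ep r(x_0)}\le C\lambda^{1/4}$. In this case Proposition~\ref{rough} shows that $|a(x_0)|\ge\frac12$ and that the derivatives of $a$ at $x_0$ are bounded, which suffices.

Now let $t:=r(x_0)-T\ge2$. Set $\chi:=\chi_0(r-t)$ and $\Sigma:=\{t\le r\le t+1\}$. The section $\chi u$ is smooth and in $L^2$, and $g:=(L-\mu^2)(\chi u)=[L,\chi]u$ is supported in $\Sigma$. Thus $\chi u=G_\mu g$. For $x\in B_1(x_0)$ this means
\begin{equation}\label{repr}
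a(x)=\int_\Sigma e^{\ii\mu\varphi_z(x)}\Big(\frac{\Theta(x,y)}{\Theta(x,z)}\Big)^{1/2}A_\mu(x,z)\,g(z)\dd z,
\qquad\varphi_z:=d(\cdot,z)-d(\cdot,y).
\end{equation}
For such $x$ and $z\in\Sigma$ we have $(y|z)_x\ge r(x)-r(z)\ge2\log\lambda$. So \eqref{angle} gives $|\nabla\varphi_z|\le2\lambda^{-2}$ on $B_1(x_0)$. All higher derivatives of $\varphi_z$ are bounded by Lemma~\ref{transport}(i). Applying \eqref{interpol} with the orders $j$ and $2j$ we find $\nabla\varphi_z=O_j(\lambda^{-1})$. Hence differentiating $e^{\ii\mu\varphi_z}$ at most $j$ times produces only bounded factors.

The gradient estimate for the equation $Lu=\mu^2u$ gives
\[
|g(z)|\le C\lambda^2\sup_{B_1(z)}|u|\le C\lambda^{n+2}\,k_\eta(z,y)\,e^{2\ep d(x_0,z)}\,\omega(x_0).
\]
We differentiate \eqref{repr} and use Proposition~\ref{rough} for $A_\mu(\cdot,z)$. For $i\le j$ this yields
\[
|\nabla^ia(x_0)|\le C\lambda^{n+2}\frac{\omega(x_0)}{k_\eta(x_0,y)}\int_\Sigma k_{\eta-3\ep}(x_0,z)\,k_\eta(z,y)\dd z .
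\]
On $\Sigma$ we have $k_\eta(z,y)\le e^{-4\ep t}k_{\eta-4\ep}(z,y)$. By Lemma~\ref{conv} the integral is at most
\[
Ce^{-4\ep t}k_{\eta-4\ep}(x_0,y)=Ce^{4\ep T}k_\eta(x_0,y)\le C\lambda\,k_\eta(x_0,y).
\]
This finishes Step 1.

\medskip\noindent
\emph{Step 2: $a=O_3(\omega)$ on $\{r\ge1\}$, and $|\nabla q|\le C\omega^2/\lambda$ on $X$.}
We interpolate between Step 1 and $|a|\le\omega$ by means of \eqref{interpol}. For $r\le2$ we use Proposition~\ref{rough} instead. As $j=5(n+3)$, the result is $a=O_5(\lambda\omega)$. Hence the section $f$ in \eqref{amp} is $O_3(\omega)$, and Lemma~\ref{transport}(iii) with $r_0=1$ gives $a=O_3(\omega)$.

Inserting this into \eqref{amp} we get $f=O_1(\omega/\lambda)$, and therefore
\[
\pa_rq=2\Re\langle f,a\rangle=O_1(\omega^2/\lambda)\qquad\text{on }\{r\ge1\}.
\]
Since $q$ is a function, there is no curvature term in \eqref{commute}. Thus $s:=\nabla^\perp q$ satisfies
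\[
\nabla_rs+\hat Us=\nabla^\perp\pa_rq=O_0(\omega^2/\lambda).
\]
Now Lemma~\ref{transport}(ii) and \eqref{start} give $|\nabla q|\le C\omega^2/\lambda$ on $X$.

\medskip\noindent
\emph{Step 3: $\omega^2=q$.}
Let $x\in X$, and let $z$ realize the maximum defining $\omega(x)$. Then $\omega(z)\le e^{2\ep d(x,z)}\omega(x)=q(z)^{1/2}$. So Step 2 gives $|\nabla\log q|(z)\le C/\lambda$. On the other hand, $\log q-4\ep\,d(x,\cdot)$ has a maximum at $z$. If $z\ne x$, this forces $|\nabla\log q|(z)=4\ep$, which is impossible for large $\lambda$. Hence $z=x$ and $\omega(x)^2=q(x)$.

\medskip
Steps 2 and 3 show that $q>0$ and $|\nabla\log q|\le C/\lambda$ on $X$, and that $|\nabla a|\le C|a|$ on $\{r\ge1\}$. As $q(y)=1$, we obtain \eqref{goal}.
\end{proof}

For $\mu\notin\mR$ let $\mathcal G_\mu$ be the kernel of $(D-\mu)^{-1}\colon L^2\to L^2$. With $L=D^2$ we have $\mathcal G_{\pm\mu}=(D\pm\mu)G_\mu$.

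\begin{cor}\label{green.D}
Let $L=D^2$. For large $\lambda$ and $d(x,y)\ge1$ the operator norm of $\mathcal G_{\pm\mu}(x,y)$ satisfies
\[
C^{-1}k_{\eta+C_0/\lambda}(x,y)\le\lambda^{-\frac{n-1}2}\,|\mathcal G_{\pm\mu}(x,y)|\le Ck_{\eta-C_0/\lambda}(x,y).
\]
\end{cor}

\begin{proof}
By \eqref{goal} we have
\[
\mathcal G_{\pm\mu}(\cdot,y)\psi=\mu\,c_\mu\,e^{\ii\mu r}\Theta^{-1/2}\big(\ii\pa_r\cdot a\pm a+O(|a|/\lambda)\big).
\]
This gives the upper bound. Since \eqref{goal} holds for every unit vector $\psi$, the map $A_\mu(x,y)$ is bijective. Clifford multiplication by $\ii\pa_r$ has both eigenvalues $1$ and $-1$. So for given $x$ we can choose $\psi$ with $\ii\pa_r\cdot a(x)=\pm a(x)$, and the lower bound follows.
\end{proof}

\section{No $L^p$-spectrum outside the strip}\label{sec.out}

By Lemma~\ref{general}(ii) it suffices to prove Theorem~\ref{main} for $p\in[1,2)$. In this section and the next one we fix such a $p$, and we use Theorem~\ref{green} with
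\[
\eta_0:=\kappa_p/2,\qquad\eta_1:=w_p+1 .
\]
In statements about $D$ it is understood that $L=D^2$.

\begin{prop}\label{outside}
If $|\Re\mu|$ is sufficiently large and $\eta>w_p+C_0/\lambda$, then $\mu^2\notin\Spec_{L^p}(L)$ and $\pm\mu\notin\Spec_{L^p}(D)$.
\end{prop}

\begin{proof}
The numbers $\mu$ and $\mu^2$ are not real. So $L-\mu^2$ and $D\mp\mu$ are injective on $L^p$ by Lemma~\ref{general}(iii), and it remains to find bounded right inverses.

First let $\eta\le\eta_1$. By Proposition~\ref{rough} the kernels $G_\mu$ and $\mathcal G_{\pm\mu}$ are bounded by $C(\mu)d^{1-n}$ for $d\le1$. By Theorem~\ref{green} and Corollary~\ref{green.D} they are bounded by $C(\mu)k_{\eta-C_0/\lambda}$ for $d\ge1$. Schur's test and Proposition~\ref{Lp.bound}(i) show that they define bounded operators on $L^p$. These are right inverses on $C_c^\infty$, and hence on $L^p$.

Now let $\eta>\eta_1$, and take $N=n+1$. We have $(1+d)^Nk_\eta\le Ck_{w_p+1/2}$. By Lemma~\ref{param} and Proposition~\ref{Lp.bound}(i), the operators $E_\mu$ and $\nabla E_\mu$ are bounded on $L^p$, and $R_\mu$ has norm at most $C/\lambda$. So $E_\mu(1+R_\mu)^{-1}$ and $(D\pm\mu)E_\mu(1+R_\mu)^{-1}$ are the required right inverses.
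\end{proof}

\section{The $L^p$-spectrum contains the strip}\label{sec.in}

\subsection{Away from the real axis}

\begin{prop}\label{inside}
If $|\Re\mu|$ is sufficiently large and $\eta_0\le\eta<w_p-C_0/\lambda$, then $\mu^2\in\Spec_{L^p}(L)$, and both $\mu$ and $-\mu$ lie in $\Spec_{L^p}(D)$.
\end{prop}

\begin{proof}
Assume that $L-\mu^2$ is invertible on $L^p$. Let $u:=G_\mu(\cdot,y)\psi$ with $|\psi|=1$, and let $\chi:=\chi_0(r-1)$. Then $\chi u\in L^2$. The section $(L-\mu^2)(\chi u)$ is smooth with compact support, and its $L^p$-norm is bounded independently of $y$ and $\psi$. Lemma~\ref{general}(iii) implies $\|\chi u\|_p\le C(\mu)$. With the lower bound of Theorem~\ref{green} we conclude
\[
Z_p(t)\le C(\mu)\,e^{(\eta+C_0/\lambda)t}\qquad\text{for }t\ge2 .
\]
By \eqref{Z} this means $w_p\le\eta+C_0/\lambda$, contrary to the assumption.

If $D\mp\mu$ is invertible on $L^p$, the same argument bounds $\|\chi\,\mathcal G_{\pm\mu}(\cdot,y)\psi\|_p$. We sum over an orthonormal basis of $S_y$ and reach the same contradiction by Corollary~\ref{green.D}.
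\end{proof}

\subsection{Near the real axis}
Here we represent a section twice, by outgoing and by incoming waves. Comparing the two formulas allows us to discard all sources in a cone of directions, and then Proposition~\ref{Lp.bound}(ii) applies.

\begin{prop}\label{below}
If $|\Re\mu|$ is sufficiently large and $|\eta|\le\eta_0$, then
\[
\|u\|_p\le C\lambda^{2n+3}\,\|(L-\mu^2)u\|_p
\]
for all $u$ in the domain of $L$ in $L^p$.
\end{prop}

\begin{proof}
By Lemma~\ref{general}(ii) we may assume $u\in C_c^\infty(X,S)$. Set $f:=(L-\mu^2)u$, $N:=2n+6$ and $\beta:=\frac34\kappa_p$. Both $\mu$ and $-\mu$ satisfy \eqref{region}, and $(1+d)^Nk_{\pm\eta}\le Ck_{-\beta}$. Choose $o\in X$ at distance at least $1$ from $\supp u$, and let $k^o$ be as in Proposition~\ref{Lp.bound}(ii). For $x_0\in X$ we define
\begin{align*}
I(x_0)&:=\int_Xk^o(x_0,z)\big(|u|+|\nabla u|\big)(z)\dd z,\\
I_f(x_0)&:=\int_Xk^o(x_0,z)|f(z)|\dd z+\|f\|_{L^p(B_2(x_0))}.
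\end{align*}

Fix $x_0$, let $B:=B_1(x_0)$, and set $\chi(z):=\chi_0\big(4-(o|z)_{x_0}\big)$. Then $\chi=1$ on $B_3(x_0)$, and $\chi=0$ where $(o|z)_{x_0}\ge4$. On $\supp u$ the derivatives of $\chi$ are uniformly bounded. We apply the second identity of Lemma~\ref{param} to $\chi u$, for $\mu$ and for $-\mu$. On $B$ we obtain
\[
u=v_++e_+=v_-+e_-,\qquad v_\pm:=E_{\pm\mu}[L,\chi]u,\qquad e_\pm:=E_{\pm\mu}(\chi f)-R^{\,*}_{\mp\bar\mu}(\chi u).
\]
The estimates of that lemma give
\begin{equation}\label{ve}
\sup_B|v_\pm|\le C\lambda^nI(x_0),\qquad\|e_\pm\|_{L^p(B)}\le C\lambda^nI_f(x_0)+C\lambda^{n-N}I(x_0).
\end{equation}

Let $\varphi:=\chi_0(2-2d(x_0,\cdot))$. We claim that $\varphi v_+$ and $\varphi v_-$ are almost orthogonal. Let $z,z'\in\supp\,[L,\chi]u$ and $x\in B$. Then $(o|z)_x\ge2$. Hence $d(x,z)\ge2$, and $\angle_x(o,z)<\frac\pi6$ by \eqref{angle}. The same holds for $z'$. So the function $\Phi:=d(\cdot,z)+d(\cdot,z')$ satisfies $|\nabla\Phi|\ge1$ on $B$, and its derivatives are bounded. By Lemma~\ref{param},
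\[
e^{-\ii(\Re\mu)\Phi(x)}\,E_{-\mu}(x,z')^*E_\mu(x,z)
\]
and its $x$-derivatives are bounded on $B$ by $C\lambda^{2n}k_{-\beta}(x_0,z)k_{-\beta}(x_0,z')$. We integrate by parts $N$ times in $x$, and then we integrate over $z$ and $z'$. The result is
\[
|(\varphi v_+,\varphi v_-)_{L^2}|\le C\lambda^{2n-N}I(x_0)^2=C\lambda^{-6}I(x_0)^2 .
\]

Since $v_+=v_-+e_--e_+$ on $B$, this and \eqref{ve} yield
\[
\|\varphi v_+\|_2^2\le C\lambda^{-6}I(x_0)^2+C\lambda^{2n}I(x_0)I_f(x_0)
\le C\big(\lambda^{-3}I(x_0)+\lambda^{2n+3}I_f(x_0)\big)^2 .
\]
Using $p\le2$ and $u=v_++e_+$ we arrive at
\[
\|u\|_{L^p(B_{1/2}(x_0))}\le C\lambda^{-3}I(x_0)+C\lambda^{2n+3}I_f(x_0).
\]
Now we take the $L^p$-norm with respect to $x_0$. Proposition~\ref{Lp.bound}(ii) gives
\[
\|u\|_p\le C\lambda^{-3}\big(\|u\|_p+\|\nabla u\|_p\big)+C\lambda^{2n+3}\|f\|_p .
\]
By Lemma~\ref{general}(i) we have $\|\nabla u\|_p\le C(\lambda^2\|u\|_p+\|f\|_p)$. So for large $\lambda$ the terms containing $u$ can be absorbed on the left.
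\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Propositions~\ref{outside} and~\ref{inside} it remains to treat the half strips
\[
\mathcal S_\pm:=\{\mu\mid\pm\Re\mu\ge\Lambda,\ |\Im\mu|\le\eta_0\}.
\]
First we transfer Proposition~\ref{below} to $D$. By Proposition~\ref{outside} there is some $\zeta\notin\Spec_{L^p}(D)$. For $v$ in the domain of $D$ put $u:=(D-\zeta)^{-1}v$. Then
\[
(D^2-\mu^2)u=(D+\mu)(D-\zeta)^{-1}(D-\mu)v,\qquad v=(D-\zeta)^{-1}(D-\mu)v+(\mu-\zeta)u .
\]
Hence $\|v\|_p\le C(\mu)\|(D-\mu)v\|_p$ for $\mu\in\mathcal S_\pm$, where $C(\mu)$ is locally bounded.

The norm of a resolvent tends to infinity at the boundary of the resolvent set. Therefore $\mathcal S_\pm\setminus\Spec_{L^p}(D)$ is closed in $\mathcal S_\pm$. It is also open. Since $\eta_0<w_p$, Proposition~\ref{inside} shows for large $\Lambda$ that this set contains no point with $\Im\mu=\eta_0$. As $\mathcal S_\pm$ is connected, the set is empty. The same argument applies to $\{\mu\in\mathcal S_\pm\mid\mu^2\notin\Spec_{L^p}(L)\}$.
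\end{proof}

\begin{remark}
On hyperbolic space $\Theta=\sinh^{n-1}r$, so $w_p=(n-1)|\frac1p-\frac12|$, in agreement with \cite[Theorem~1.1]{AG}. Some error term in Theorem~\ref{main} is unavoidable for operators of Laplace type, as one sees by adding a constant to $L$.
\end{remark}

\section{Universal coverings of closed manifolds}\label{sec.closed}

Now let $X$ be the universal covering of a closed negatively curved manifold $M$, with deck group $\Gamma$. We fix $o\in X$ and write $|\gamma|:=d(o,\gamma o)$. Further we set $\Gamma_t:=\{\gamma\in\Gamma\mid t\le|\gamma|<t+1\}$.

\subsection{The pressure}
We use two facts from the thermodynamic formalism. First, for every H\"older continuous function $F$ on the unit tangent bundle of $M$
\begin{equation}\label{PPS}
\Pr(F)=\limsup_{t\to\infty}\frac1t\log\sum_{\gamma\in\Gamma_t}\exp\Big(\int_{[o,\gamma o]}F\Big),
\end{equation}
see \cite{PPS}. Second, $J$ is H\"older continuous, and $P(q):=\Pr(-qJ)$ is a convex, real analytic function on $\mR$ with
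\begin{equation}\label{P}
P(0)=h,\qquad P(1)=0,\qquad P'(1)=-h_{\rm L},
\end{equation}
see \cite{BR,PP}.

\begin{proof}[Proof of Theorem~\ref{pressure}]
Along a geodesic, the shape operators of the expanding horospheres solve the Riccati equation in \eqref{riccati}. They are bounded and at least $1$. As in the proof of Lemma~\ref{mult}, their difference from $U$ decays exponentially. Hence
\[
k(x,y)\asymp\exp\Big(-\frac12\int_{[y,x]}J\Big).
\]
The action of $\Gamma$ is cocompact and $\log k$ is Lipschitz. So $Z_p(t)^p$ and $\sum_{\gamma\in\Gamma_t}k(\gamma o,o)^p$ have the same upper exponential growth rate. The claim follows from \eqref{Z} and \eqref{PPS}.
\end{proof}

\subsection{A criterion at all energies}
Let $\mathcal F$ be a closed ball around $o$ whose translates cover $X$. For $\mu\notin\mR$ the Green function $\mathcal G_\mu$ is smooth off the diagonal, of order $d^{1-n}$ near the diagonal, and holomorphic in $\mu$. Its pointwise norm is $\Gamma$-invariant, whether or not $M$ is spin. For large $|\gamma|$ and $t$ we set
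\[
g_\gamma(\mu):=\sup_{x\in\gamma\mathcal F,\ y\in\mathcal F}|\mathcal G_\mu(x,y)|,\qquad
f_{p,t}(\mu):=\frac1{pt}\log\sum_{\gamma\in\Gamma_t}g_\gamma(\mu)^p .
\]

\begin{prop}\label{criterion}
Let $p\in[1,2]$ and $\mu\notin\mR$. Then $\mu\notin\Spec_{L^p}(D)$ if and only if $\limsup_{t\to\infty}f_{p,t}(\mu)<0$. Moreover, as $t\to\infty$ and locally uniformly in $\mu$,
\begin{equation}\label{trivial}
f_{p,t}(\mu)\le h\Big(\frac1p-\frac12\Big)-|\Im\mu|+o(1).
\end{equation}
\end{prop}

\begin{proof}
Let $D-\mu$ have an inverse of norm at most $K$ on $L^p$, and let $0<\alpha<1/K$. Let $\rho:=\min\{d(o,\cdot),t\}$. Every $v$ in the domain of $D$ satisfies
\[
\|e^{\alpha\rho}v\|_p\le K\|e^{\alpha\rho}(D-\mu)v\|_p+\alpha K\|e^{\alpha\rho}v\|_p .
\]
We apply this to $v=\chi_0(r-1)\,\mathcal G_\mu(\cdot,y)\psi$, which lies in $L^p$ by Lemma~\ref{general}(iii), and we let $t\to\infty$. This bounds $\|e^{\alpha d(o,\cdot)}v\|_p$, locally uniformly in $y$. Off the diagonal $\mathcal G_\mu$ solves an elliptic equation in each variable. So interior estimates give
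\[
\sum_{\gamma\in\Gamma_t}g_\gamma(\mu)^p\le C(\mu)\,e^{-p\alpha t},
\]
which proves one implication. For $p=2$ we can take $K=1/|\Im\mu|$, and the constant is locally bounded on $\{|\Im\mu|>\alpha\}$. Since $\Gamma_t$ has at most $e^{ht+o(t)}$ elements \cite{Man}, H\"older's inequality gives \eqref{trivial}.

For the converse we use that the hyperbolic group $\Gamma$ has the property of rapid decay \cite{Jol,dlH}. This means that there are $C,s>0$ such that
\[
\|\xi*g\|_{\ell^p}\le C(1+t)^s\,\|\xi\|_{\ell^p}\,\|g\|_{\ell^p}
\]
holds for $p=2$, for all $\xi$, and for all $g$ supported in $\Gamma_t$. The inequality is trivial for $p=1$, so by bilinear interpolation it holds for all $p\in[1,2]$, cf.\ \cite{LY}. For $x\in\gamma\mathcal F$ and $y\in\gamma'\mathcal F$ far apart we have $|\mathcal G_\mu(x,y)|\le g_{\gamma'^{-1}\gamma}(\mu)$. Assume $\limsup f_{p,t}(\mu)<0$. Summing over $t\in\mN$, we see that the part of $\mathcal G_\mu$ far from the diagonal is bounded on $L^p$. The remaining part is bounded by Schur's test. So $D-\mu$ has a bounded right inverse on $L^p$, and it is injective by Lemma~\ref{general}(iii).
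\end{proof}

\subsection{Entropy and rigidity}

\begin{proof}[Proof of Corollary~\ref{rigid}]
(i) By Theorems~\ref{main} and~\ref{pressure}, the $L^p$-spectrum determines $P(p/2)=pw_p$. The claim follows from the analyticity of $P$ and from \eqref{P}.

(ii) We may assume $p<2$. Convexity and \eqref{P} give $h_{\rm L}(1-q)\le P(q)\le h(1-q)$ for $0<q<1$. If $h_{\rm L}<h$, then $P$ is not affine. Being analytic, it is then strictly convex, and both inequalities are strict. Setting $q=p/2$ gives the bounds for $w_p$.

Let $h_{\rm L}<h$ and $W:=h(\frac1p-\frac12)$, so that $w_p<W$. Consider the functions $\tilde f_t(\mu):=f_{p,t}(\mu)+\Im\mu$ on the upper half plane. Each is subharmonic or identically $-\infty$, because $tf_{p,t}$ is the logarithm of the norm of a holomorphic function with values in a Banach space. By \eqref{trivial} we have $\tilde f_t\le W+o(1)$ locally uniformly. By Corollary~\ref{green.D} there are a disc, far out in the upper half plane, and a number $W'<W$ such that $\tilde f_t\le W'$ on this disc for all large $t$.

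Given $\mu_0$ with $\Im\mu_0\ge W$, choose a circle in the upper half plane which encloses $\mu_0$ and has an arc in that disc. Poisson's inequality on this circle gives $\limsup\tilde f_t(\mu_0)<W$. Thus $\limsup f_{p,t}(\mu_0)<0$, and $\mu_0\notin\Spec_{L^p}(D)$ by Proposition~\ref{criterion}. The lower half plane is treated in the same way. So the closed set $\Spec_{L^p}(D)$ lies in $\{|\Im\mu|<W\}$. Its part with $|\Re\mu|\le\Lambda$ is compact, and for the remaining part we use Theorem~\ref{main} with large $\Lambda$. Hence the supremum of $|\Im\mu|$ is less than $W$.

For $n=2$, Katok \cite{Kat} proved that $h_{\rm L}<h$ unless the curvature is constant. In constant curvature the spectrum is the full strip $|\Im\mu|\le W$ by \cite[Theorem~1.1]{AG}.

(iii) Let $h_0$ be the volume growth rate of the symmetric space. On that space $\Theta\asymp e^{h_0r}$ for $r\ge1$, so its widths are $h_0(\frac1p-\frac12)$, and its $L^2$-spectrum starts at $h_0^2/4$. We apply Theorem~\ref{main} to both spaces. It follows that $P(q)=h_0(1-q)$ for two values $q<1$, and this also holds for $q=1$. So $P$ is not strictly convex. Hence it is affine, and $h=h_0$. Thus the $L^2$-spectrum of $X$ starts at $h^2/4$. By Ledrappier \cite{Led}, this implies that the horospheres of $X$ have constant mean curvature. A closed negatively curved manifold with this property is locally symmetric by \cite{FL,BFL,BCG}.
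\end{proof}

\appendix

\section{General facts on the $L^p$-spectrum}\label{app}

Let $\mathcal D$ be either $D$ or an operator $L$ of Laplace type on $X$. We regard $\mathcal D$ as a closed operator in $L^p$ whose domain consists of all $u\in L^p$ with $\mathcal Du\in L^p$ in the sense of distributions. Its spectrum is $\Spec_{L^p}(\mathcal D)$. For $p=2$ the operator is self-adjoint. The following facts are standard, see \cite{Kor,Shu} and \cite[Appendices A and B]{AG}.

\begin{lemma}\label{general}\hfill
\begin{itemize}
\item[(i)] For all $p\in[1,\infty]$ we have $\|\nabla u\|_p\le C(\|u\|_p+\|Lu\|_p)$.
\item[(ii)] Let $p<\infty$. Then $C_c^\infty(X,S)$ is a core of $\mathcal D$ in $L^p$, and $\Spec_{L^{p'}}(\mathcal D)$ is the complex conjugate of $\Spec_{L^p}(\mathcal D)$.
\item[(iii)] Let $p\le2$, $z\notin\mR$ and $f\in C_c^\infty(X,S)$. If $u\in L^p$ solves $(\mathcal D-z)u=f$, then $u$ is the unique $L^2$-solution of this equation. In particular, $\mathcal D-z$ is injective on $L^p$.
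\end{itemize}
\end{lemma}

\begin{proof}
(i) A local parametrix gives $u=Q_1Lu+Q_2u$, where the kernels of $\nabla Q_1$ and $\nabla Q_2$ are supported in $\{d\le1\}$ and bounded by $Cd^{1-n}$. Now apply Schur's test.

(ii) Multiplication with cut-off functions approximates any element of the domain by compactly supported ones. For $L$ this uses (i). These are then smoothed by Friedrichs mollifiers. Consequently the operator in $L^{p'}$ is the adjoint of the operator in $L^p$.

(iii) By interior elliptic estimates $u$ is bounded. So $u\in L^p\cap L^\infty\subset L^2$, and the claim follows from self-adjointness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} B.~Ammann and N.~Gro\ss e, \emph{$L^p$-spectrum of the Dirac operator on products with hyperbolic spaces}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{Ana} N.~Anantharaman, \emph{Entropy and the localization of eigenfunctions}, Ann. of Math. 168 (2008), 435--475.

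\bibitem{Anc} A.~Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987), 495--536.

\bibitem{BFL} Y.~Benoist, P.~Foulon and F.~Labourie, \emph{Flots d'Anosov \`a distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. 5 (1992), 33--74.

\bibitem{Ber} P.~B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977), 249--276.

\bibitem{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem{BR} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975), 181--202.

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CG} N.~Charalambous and N.~Gro\ss e, \emph{On the $L^p$ spectrum of the Dirac operator}, J. Geom. Anal. 33 (2023).

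\bibitem{CL} N.~Charalambous and Z.~Lu, \emph{$L^p$-spectral theory for the Laplacian on forms}, preprint, 2024.

\bibitem{CR} N.~Charalambous and J.~Rowlett, \emph{The Laplace spectrum on conformally compact manifolds}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{DST} E.~B.~Davies, B.~Simon and M.~Taylor, \emph{$L^p$ spectral theory of Kleinian groups}, J. Funct. Anal. 78 (1988), 116--136.

\bibitem{FL} P.~Foulon and F.~Labourie, \emph{Sur les vari\'et\'es compactes asymptotiquement harmoniques}, Invent. Math. 109 (1992), 97--111.

\bibitem{Haa} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979), 279--293.

\bibitem{dlH} P.~de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I Math. 307 (1988), 771--774.

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

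\bibitem{Ika} M.~Ikawa, \emph{Decay of solutions of the wave equation in the exterior of several convex bodies}, Ann. Inst. Fourier 38 (1988), 113--146.

\bibitem{JW} L.~Ji and A.~Weber, \emph{$L^p$ spectral theory and heat dynamics of locally symmetric spaces}, J. Funct. Anal. 258 (2010), 1121--1139.

\bibitem{Jol} P.~Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990), 167--196.

\bibitem{Kat} A.~Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems 2 (1982), 339--365.

\bibitem{Kor} Yu.~A.~Kordyukov, \emph{$L^p$-theory of elliptic differential operators on manifolds of bounded geometry}, Acta Appl. Math. 23 (1991), 223--260.

\bibitem{Led} F.~Ledrappier, \emph{Harmonic measures and Bowen--Margulis measures}, Israel J. Math. 71 (1990), 275--287.

\bibitem{LL} F.~Ledrappier and S.~Lim, \emph{Local limit theorem in negative curvature}, Duke Math. J. 170 (2021), 1585--1681.

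\bibitem{LY} B.~Liao and G.~Yu, \emph{$K$-theory of group Banach algebras and Banach property RD}, preprint, 2017.

\bibitem{Man} A.~Manning, \emph{Topological entropy for geodesic flows}, Ann. of Math. 110 (1979), 567--573.

\bibitem{Moy} J.~Moy, \emph{Spectral gap for Pollicott--Ruelle resonances on random coverings of Anosov surfaces}, arXiv:2602.03726.

\bibitem{NZ} S.~Nonnenmacher and M.~Zworski, \emph{Quantum decay rates in chaotic scattering}, Acta Math. 203 (2009), 149--233.

\bibitem{PP} W.~Parry and M.~Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{PPS} F.~Paulin, M.~Pollicott and B.~Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).

\bibitem{Shu} M.~A.~Shubin, \emph{Spectral theory of elliptic operators on noncompact manifolds}, Ast\'erisque 207 (1992), 35--108.

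\bibitem{Stu} K.-T.~Sturm, \emph{On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds}, J. Funct. Anal. 118 (1993), 442--453.

\bibitem{Tay} M.~E.~Taylor, \emph{$L^p$-estimates on functions of the Laplace operator}, Duke Math. J. 58 (1989), 773--793.

\end{thebibliography}

\end{document}
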